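\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dg}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\tri}{\triangleright}
\newcommand{\cf}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{exampleX}{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Point Modules Of Nichols Algebras]
{Point Modules Of Nichols Algebras Over\\ Groups With Central Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
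Greenfeld, Vendramin and Venkatesh ask for the truncated point modules of the
Nichols algebra of a finite rack. We treat all racks whose inner group is an
elementary abelian $2$-group, with the constant cocycle $-1$ or any cocycle
given by signs on pairs of orbits. This includes every union of conjugacy
classes in a finite group whose squares are central. For quandles with cocycle
$-1$, a point module exists if and only if an explicit graph is not bipartite.
Whenever there is no point module, we determine all truncated point modules.

It follows that finite-dimensional Nichols algebras over nonabelian groups have
truncated point modules of unbounded length. We also obtain point modules over
indecomposable racks, namely for every conjugacy class of permutations with at
least eight $2$-cycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite rack $X$ with a $2$-cocycle $q$ defines a braided vector space and
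hence a Nichols algebra $\B(X,q)$. These graded algebras are building blocks of
pointed Hopf algebras \cite{AS02}\cite{AG03}. Their relations are the kernels of
the quantum symmetrizers, and when the algebra is infinite-dimensional a set of
defining relations is rarely known. A point module is a cyclic graded module
with Hilbert series $1+t+t^2+\cdots$. Point modules are the points of
noncommutative projective geometry \cite{ATV90}, and their study for Nichols
algebras was proposed by Andruskiewitsch \cite{And04}.

Let $\Gamma_n(\B)$ be the space of point modules of $\B$ truncated in degree
$n$, and let $p(\B)$ be the supremum of all $n$ with
$\Gamma_n(\B)\neq\emptyset$. Greenfeld, Vendramin and Venkatesh pose the problem
of computing $\Gamma_n(\B(X,q))$ in \cite{GVV26} Problem 1.1. They solve it for
the known finite-dimensional Nichols algebras of simple Yetter-Drinfel'd
modules, where always $\Gamma_3=\emptyset$. They also show $\Gamma_2=\emptyset$
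for braided racks and for affine racks of prime order with $q=-1$, and $p=4$ for
the three transpositions in $\mathbb{S}_3$ with a third root of unity as
cocycle. To our knowledge, no quandle was known for which $\B(X,-1)$ has a point
module. Finitely many relations suffice to exclude a point module, but to
construct one we must control the relations in every degree.\\

This article treats all racks whose inner group is an elementary abelian
$2$-group. We decide when a point module exists, compute $p(\B(X,q))$ in every
case, and determine all $\Gamma_n(\B(X,q))$ whenever $p$ is finite (Theorem
\ref{thm_Main}). When $p$ is infinite we construct point modules, but we
classify them only in one family of examples.

Our racks include all unions of conjugacy classes in a finite group $G$ with
$$g^2\in Z(G)\qquad\text{for all }g\in G.$$
Counted up to isomorphism and by increasing order, almost all finite groups have
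this property, since by Su and Xia \cite{SX26} almost all of them are $2$-groups
with central Frattini subgroup. For such $X\subset G$ the criterion reads as
follows (Theorem \ref{thm_Group}). Join two elements of $X$ if they do not
commute, and label the edge by their commutator. \emph{Then $\B(X,-1)$ has a
point module if and only if some connected component of this graph is not
bipartite and carries at least two different labels.}

\begin{exampleX}(Section \ref{sec_Symmetric})
The permutations
$$(1\,3)(5\,7)(9\;10),\qquad (1\,2)(3\,4)(5\,7),\qquad (1\,3)(5\,6)(7\,8)$$
generate a group with central squares, and their three commutators are
nontrivial and different. Hence $\B(X,-1)$ has a point module, where $X$ is
their common conjugacy class in $\mathbb{S}_{10}$. For the class of
transpositions, in contrast, already $\Gamma_2$ is empty.
\end{exampleX}

In Section \ref{sec_Graph} we diagonalize the braiding by a Fourier transform on
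each orbit of $X$ and record the result in a graph $\G(X,q)$. This change of
basis is known. It was observed by Gra\~na for the dihedral group of order $8$
(see \cite{MS00}), belongs to the Fourier transforms of \cite{AG03}, and
underlies the covering Nichols algebras of Lentner \cite{Len14}. It leads to the
question of which single words lie in the subalgebra generated by the letters in
Rosso's quantum shuffle algebra \cite{Ros98}. We call such words admissible.

In Section \ref{sec_Words} we study three kinds of words in the graph.
\begin{itemize}
\item Induced paths are admissible. In the absence of triangles, a word with at
least four letters that backtracks is not admissible. The relations responsible
are those of type $A$ at $-1$, see \cite{AD05}.
\item A word running once around an induced cycle of even length is not
admissible. We write down a relation in which it appears.
\item A word running any number of times around an induced cycle of odd length
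is admissible. This is the main step, and it needs no presentation of the
Nichols algebra. We use a twisted version of the vector representation of
quantum affine $\mathfrak{sl}_m$ and its top exterior power, see \cite{Jim86}.
\end{itemize}
For generic parameter, single words of this kind arise as characters of
homogeneous representations in the sense of Kleshchev and Ram \cite{KR10}. At
$-1$ the Nichols algebra has additional relations, and these cause the
dependence on parity.

The main theorems are proved in Section \ref{sec_Main}. The following table
collects examples from Section \ref{sec_Examples}, all with $q=-1$.

\begin{center}
\begin{tabular}{ll|l}
Rack $X$ & Condition & $p(\B(X,-1))$\\
\hline
double of the diagram $A_n$ & $n\geq 3$ & $n$\\
double of the diagram $D_n$ or $E_n$ & $n\geq 4$ resp.\ $n=6,7,8$ & $n-1$\\
all of $G$, squares central & $|[G,G]|=2$, $[G:Z(G)]=4^r$ & $4r+1$\\
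all of $G$, squares central & $|[G,G]|\geq 4$ & $\infty$\\
conjugacy class in $\mathbb{S}_n$ & at least eight $2$-cycles & $\infty$
\end{tabular}
\end{center}

\noindent
The Nichols algebras in the first two rows are finite-dimensional. So the bound
$p\leq 2$ observed in \cite{GVV26} for simple Yetter-Drinfel'd modules has no
analogue for semisimple ones.

\section{Preliminaries}

The field $\kk$ has characteristic zero, and all groups, racks and graphs are
finite. For the standard facts on Nichols algebras recalled here we refer to
\cite{AS02} and \cite{HS20}.

\begin{definition}
A \emph{rack} is a nonempty set $X$ with an operation $\tri$ such that all maps
$\varphi_x=x\tri -$ are bijective and
$x\tri(y\tri z)=(x\tri y)\tri(x\tri z)$. It is a \emph{quandle} if
$x\tri x=x$ for all $x$. The \emph{inner group} $\Inn(X)$ is generated by the
$\varphi_x$. A \emph{cocycle} is a map $q:X\times X\to\kk^\times$ with
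$q_{x,y\tri z}\,q_{y,z}=q_{x\tri y,x\tri z}\,q_{x,z}$. It defines on
$V=\kk X$ the braiding
$$c(x\otimes y)=q_{x,y}\,(x\tri y)\otimes x.$$
\end{definition}

A union of conjugacy classes in a group is a quandle with $x\tri y=xyx^{-1}$.

For any braided vector space $V$, the tensor algebra $T(V)$ is a braided Hopf
algebra in which $V$ is primitive. The \emph{Nichols algebra} is
$\B(V)=T(V)/I$, where $I=\bigoplus_{n\geq 2}I_n$ and $I_n$ is the kernel of the
quantum symmetrizer on $V^{\otimes n}$. The symmetrizer is given by an element
of the group algebra of the braid group. We use two properties of $I$.
\begin{itemize}
\item $I$ is an ideal and a coideal: $\Delta(I)\subset I\otimes T(V)+T(V)\otimes I$.
\item An element $r\in V^{\otimes n}$ with $n\geq 2$ lies in $I$ if
$(\xi\otimes{\rm id})\Delta(r)\in I$ for all $\xi\in V^*$. Here $\xi$ is extended
by zero to the other degrees.
\end{itemize}

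\begin{definition}
An \emph{$n$-truncated point module} of $\B(V)$ is a graded left module
$\bigoplus_{k=0}^n\kk e_k$ with $\deg e_k=k$ which is generated by $e_0$. A
\emph{point module} is defined in the same way, with $k$ running through all
nonnegative integers.
\end{definition}

Writing $v.e_{k-1}=\xi_{n+1-k}(v)e_k$ with $0\neq\xi_k\in V^*$ identifies the
isomorphism classes of $n$-truncated point modules with the set
$$\Gamma_n(\B(V))=\left\{([\xi_1],\ldots,[\xi_n])\in\PP(V^*)^n\;\middle|\;
(\xi_1\otimes\cdots\otimes\xi_n)(I_n)=0\right\}.$$
Indeed, since $I$ is an ideal and all $\xi_k\neq 0$, this condition implies that
every consecutive part $\xi_k\otimes\cdots\otimes\xi_l$ vanishes on $I$ as well.
As in \cite{GVV26} we regard $\Gamma_n$ as a set of points, without scheme
structure.

\begin{lemma}\label{lm_Subrack}
Let $Y\subset X$ be a subrack. If $\B(Y,q|_{Y\times Y})$ has a point module, then
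so does $\B(X,q)$.
\end{lemma}
\begin{proof}
The braid group permutes the lines spanned by the elements of $X^n$ and
preserves $Y^n$, hence also its complement. So the algebra map
$T(\kk X)\to T(\kk Y)$ which kills $X\setminus Y$ commutes with the symmetrizers.
It induces a graded surjection of Nichols algebras, along which we pull back the
point module.
\end{proof}

\section{The Graph Of A Rack}\label{sec_Graph}

\subsection{Diagonalizing The Braiding}

Let $X$ be a rack for which $A=\Inn(X)$ is an elementary abelian $2$-group, and
let $X=\bigsqcup_i X_i$ be its decomposition into $A$-orbits. Since
$\varphi_{x\tri y}=\varphi_x\varphi_y\varphi_x^{-1}=\varphi_y$, all elements of
$X_i$ act by the same element $\varphi_i\in A$.

\begin{definition}
A \emph{sign cocycle} is a map $q$ with $q_{x,y}=\epsilon_{ij}\in\{\pm1\}$ for
all $x\in X_i$, $y\in X_j$. Every choice of the signs $\epsilon_{ij}$ gives a
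cocycle. The main example is the constant cocycle $-1$.
\end{definition}

The permutation module $\kk X_i$ contains each character $\chi:A\to\{\pm1\}$ that
is trivial on the stabilizer of a point of $X_i$ exactly once, and no other
character. We choose a corresponding eigenvector $y_{i,\chi}$.

\begin{lemma}\label{lm_Diagonal}
For a sign cocycle we have
$$c(y_{i,\chi}\otimes y_{j,\psi})
=\epsilon_{ij}\,\psi(\varphi_i)\;y_{j,\psi}\otimes y_{i,\chi}.$$
\end{lemma}
\begin{proof}
By linearity $c(v\otimes w)=\epsilon_{ij}\,\varphi_i(w)\otimes v$ for all
$v\in\kk X_i$ and $w\in\kk X_j$.
\end{proof}

\begin{definition}\label{def_Graph}
A braided vector space is of \emph{sign type} if it has a basis
$(x_a)_{a\in\Theta}$ with $c(x_a\otimes x_b)=q_{ab}\,x_b\otimes x_a$ and all
$q_{ab}=\pm1$. Its \emph{graph} has vertex set $\Theta$, and $a,b$ are adjacent
iff $q_{ab}q_{ba}=-1$. A vertex $a$ is \emph{positive} if $q_{aa}=1$ and
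\emph{negative} otherwise.

We write $\G(X,q)$ for the graph of $\kk X$ in the basis of Lemma
\ref{lm_Diagonal}. Thus $(i,\chi)$ and $(j,\psi)$ are adjacent iff
$$\epsilon_{ij}\,\epsilon_{ji}\,\psi(\varphi_i)\,\chi(\varphi_j)=-1.$$
\end{definition}

If $X$ is a quandle, then $\varphi_i$ fixes the points of $X_i$. So for a quandle
with $q=-1$ all vertices are negative.

\subsection{Admissible Words}

Let $V$ be of sign type. For a word $u=u_1\cdots u_n$ in the alphabet $\Theta$
put $x_u=x_{u_1}\cdots x_{u_n}\in T(V)$, and let $\cf{u}:T(V)\to\kk$ be the
coefficient of $x_u$. The \emph{multidegree} of $u$ records how often each letter
occurs. The ideal $I$ is graded by multidegree.

\begin{definition}
A word $u$ is \emph{admissible} if $\cf{u}$ vanishes on $I$.
\end{definition}

Linear forms on $T(V)$ are multiplied by $f*g=(f\otimes g)\Delta$. Let $b$ be a
letter, and let $u[s]$ be the word obtained by inserting $b$ after the first $s$
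letters of $u$. Expanding $\Delta$ on monomials gives
\begin{equation}\label{eq_Shuffle}
\cf{b}*\cf{u}=\sum_{s=0}^n\Big(\prod_{k\leq s}q_{u_kb}\Big)\cf{u[s]},
\qquad
\cf{u}*\cf{b}=\sum_{s=0}^n\Big(\prod_{k>s}q_{bu_k}\Big)\cf{u[s]}.
\end{equation}
Similarly, $\partial_b=(\cf{b}\otimes{\rm id})\Delta$ is given by
\begin{equation}\label{eq_Derivation}
\partial_b(x_u)=\sum_{l:\;u_l=b}\Big(\prod_{k<l}q_{u_kb}\Big)\,
x_{u_1}\cdots x_{u_{l-1}}x_{u_{l+1}}\cdots x_{u_n}.
\end{equation}

\begin{lemma}\label{lm_Basic}
Let $V$ be of sign type.
\begin{enumerate}
\item Every letter is admissible, and so is every consecutive subword of an
admissible word.
\item If $f$ and $g$ vanish on $I$, then so does $f*g$.
\item Whether $u$ is admissible depends only on the numbers $q_{aa}$ and
$q_{ab}q_{ba}$ for the letters $a,b$ occurring in $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims hold because $I$ is an ideal and a coideal with $I_1=0$. For
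the third, note that the words of a fixed multidegree span a representation of
the braid group, so we may discard all other letters. Let $q'$ be a second matrix
with the same numbers $q_{aa}$ and $q_{ab}q_{ba}$. Order the letters, and put
$t_{ab}=q'_{ab}/q_{ab}$ for $a<b$ and $t_{ab}=1$ otherwise. Then
$q'_{ab}=q_{ab}t_{ab}/t_{ba}$ for all $a,b$. Hence the rescaling
$x_u\mapsto\prod_{k<l}t_{u_ku_l}^{-1}\,x_u$ intertwines the two braid group
actions and identifies the kernels of the symmetrizers.
\end{proof}

Claim (3) is the usual invariance under twisting, see \cite{AS02}. It allows us
to choose a convenient matrix for each computation below.

The \emph{support} of $\xi\in V^*$ is the set of all $a\in\Theta$ with
$\xi(x_a)\neq 0$.

\begin{lemma}\label{lm_Support}
Let $\xi_1,\ldots,\xi_n\in V^*$ be nonzero with supports $S_1,\ldots,S_n$. If all
words in $S_1\times\cdots\times S_n$ are admissible, then
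$([\xi_k])_k\in\Gamma_n(\B(V))$. Conversely, suppose
$([\xi_k])_k\in\Gamma_n(\B(V))$.
\begin{enumerate}
\item If $a\in S_k\cap S_l$, then some admissible word
$u\in S_1\times\cdots\times S_n$ has $u_k=u_l=a$.
\item If the $S_k$ are pairwise disjoint, then all words in
$S_1\times\cdots\times S_n$ are admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $\xi_1\otimes\cdots\otimes\xi_n$ is a linear combination of the $\cf{u}$
with $u\in S_1\times\cdots\times S_n$, and all coefficients are nonzero. This
gives the first assertion. If the form vanishes on $I$, then so do its components
of fixed multidegree. Hence any word of the product which shares its multidegree
with no other one is admissible. In case (2) this applies to all words. For (1),
give the letters distinct real weights such that $a$ has the largest weight. The
word consisting of the heaviest letter of each $S_k$ is the only one of maximal
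total weight, so it is admissible.
\end{proof}

\section{Paths And Cycles}\label{sec_Words}

In this section $V$ is of sign type and all vertices are negative. A word is a
\emph{walk} if consecutive letters are adjacent. It is an \emph{induced path} if
moreover its letters are distinct and no other two of them are adjacent. A walk
\emph{backtracks} if it contains a consecutive subword $aba$.

\subsection{Induced Paths And Backtracking}

\begin{lemma}\label{lm_Path}
Every admissible word is a walk. Every induced path is admissible, and so is
every walk $aba$.
\end{lemma}
\begin{proof}
The ideal $I$ contains $x_a^2$, as well as $x_ax_b-q_{ab}x_bx_a$ for distinct
nonadjacent $a,b$. This proves the first claim.

Let $bu$ be an induced path with $u$ nonempty. By induction $u$ is admissible.
Put $R=\prod_k q_{bu_k}$. By \eqref{eq_Shuffle}, the coefficient of $\cf{u[s]}$ in
$\cf{b}*\cf{u}+R\,\cf{u}*\cf{b}$ is
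\begin{equation}\label{eq_Coefficient}
\prod_{k\leq s}q_{u_kb}+\prod_{k\leq s}q_{bu_k}.
\end{equation}
This is $2$ for $s=0$. It is $0$ for $s\geq 1$, because $u_1$ is the only
neighbour of $b$ in $u$. So $\cf{bu}$ vanishes on $I$ by Lemma
\ref{lm_Basic}(2). Finally,
$\cf{a}*\cf{ab}=(1+q_{aa})\cf{aab}+q_{aa}q_{ba}\cf{aba}=\pm\cf{aba}$.
\end{proof}

\begin{lemma}\label{lm_Backtrack}
If the graph has no triangle, then no admissible word with at least four letters
backtracks.
\end{lemma}
\begin{proof}
Such a word would contain $abac$ or $caba$, where $b$ and $c$ are neighbours of
$a$. Either $b=c$, or $b$ and $c$ are distinct and nonadjacent. By Lemma
\ref{lm_Basic}(3) we may assume $q_{ba}=q_{ca}=-1$ and $q_{ab}=q_{ac}=1$, and
also $q_{bc}=q_{cb}=1$ if $b\neq c$. We write $a,b,c$ for $x_a,x_b,x_c$ and
compute with \eqref{eq_Derivation}, using $a^2,b^2,bc-cb\in I$.

For $b=c$ take $r=abab+baba$. Then
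$$\partial_a r=bab+abb-bba-bab,\qquad \partial_b r=aab-aba+aba-baa.$$
For $b\neq c$ take $r=abac+baca-acab-caba$. Then
\begin{align*}
\partial_a r&=(bac+abc)-(bca+bac)-(cab+acb)+(cba+cab),\\
\partial_b r&=aac+aca-aca-caa,\\
\partial_c r&=aba+baa-aab-aba.
\end{align*}
All these derivatives lie in $I$. So in both cases $r\in I$, and both $abac$ and
$caba$ occur in $r$ with nonzero coefficient.
\end{proof}

\subsection{Cycles Of Even Length}

Consider an induced cycle of length $m\geq 3$ and number its vertices
consecutively by $\Z_m$. For $a\in\Z_m$ and $n\geq 1$ we define the \emph{cyclic
word}
$$w(a,n)=(a,\,a+1,\,\ldots,\,a+n-1).$$
To decide whether these words are admissible we may assume, by Lemma
\ref{lm_Basic}(3), that $\Theta=\Z_m$ and
\begin{equation}\label{eq_Cycle}
q_{aa}=q_{a,a+1}=-1,\qquad q_{ab}=1\quad\text{for }b\neq a,a+1.
\end{equation}

\begin{theorem}\label{thm_Even}
If $m$ is even, then $w(a,m)$ is not admissible.
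\end{theorem}
\begin{proof}
Every proper nonempty subset $O\subset\Z_m$ defines an acyclic orientation of the
cycle. So there is a monomial $x_O$ containing each letter once, in which $b$
precedes $b+1$ iff $b\in O$. We fix one such monomial for each $O$ and put
$$r=\sum_{|O|\text{ odd}}x_O.$$
Since $m$ is even, every subset of odd size is proper and nonempty.

Fix $b\in\Z_m$. Deleting $b$ from $x_O$ leaves a monomial whose class modulo $I$
depends only on $O'=O\setminus\{b-1,b\}$. Indeed, two orderings that induce the
same orientation of a graph differ by exchanges of consecutive nonadjacent
letters, and these letters commute modulo $I$. Denote the class by $y_{O'}$. By
\eqref{eq_Derivation} and \eqref{eq_Cycle},
$$\partial_b x_O\equiv
\begin{cases}-y_{O'}&\text{if }b-1\in O,\\
\phantom{-}y_{O'}&\text{otherwise.}\end{cases}$$
Taking the symmetric difference with $\{b-1,b\}$ preserves $O'$ and the parity of
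$|O|$, and it reverses this sign. Hence $\partial_b r\in I$ for all $b$, and so
$r\in I$.

The set $O=\Z_m\setminus\{a-1\}$ has odd size, and $w(a,m)$ is the only ordering
that induces it. So $w(a,m)$ has coefficient $1$ in $r$.
\end{proof}

\subsection{Cycles Of Odd Length}

\begin{theorem}\label{thm_Odd}
If $m$ is odd, then all cyclic words $w(a,N)$ are admissible.
\end{theorem}
\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Assume that all cyclic words
of length less than $N$ are admissible.\\

{\bf Step 1:} We claim that for every $a\in\Z_m$ the following form vanishes on
$I$:
\begin{equation}\label{eq_Commutator}
\begin{cases}
\cf{w(a,N)}&\text{if }m\nmid N,\\
\cf{w(a,N)}-\cf{w(a+1,N)}&\text{if }m\mid N.
\end{cases}
\end{equation}
By cyclic symmetry let $a=0$. Take $b=0$ and $u=w(1,N-1)$, so that $u_k=k$ modulo
$m$. Put $R=\prod_k q_{bu_k}$. The form
$$f=\cf{b}*\cf{u}+R\,\cf{u}*\cf{b}$$
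vanishes on $I$ by Lemma \ref{lm_Basic}(2). The insertion $u[s]$ contributes to
$f$ with the coefficient \eqref{eq_Coefficient}. By \eqref{eq_Cycle} we have
$q_{k,0}=-1$ iff $k\equiv-1,0$, and $q_{0,k}=-1$ iff $k\equiv 0,1$. Hence
$$\prod_{k=1}^{s}q_{k,0}=\begin{cases}-1&s\equiv-1\\ 1&\text{else,}\end{cases}
\qquad\qquad
\prod_{k=1}^{s}q_{0,k}=\begin{cases}1&s\equiv 0\\ -1&\text{else,}\end{cases}$$
and therefore
$$f=2\sum_{\substack{0\leq s<N\\ s\equiv 0}}\cf{u[s]}
-2\sum_{\substack{0\leq s<N\\ s\equiv -1}}\cf{u[s]}.$$
For $0<s<N$ with $s\equiv 0$ we have $u_s=b$, so $u[s]=u[s-1]$ and these two
terms cancel. There remains $u[0]=w(0,N)$ and, if $m\mid N$, also
$u[N-1]=w(1,N)$. Thus $f$ is twice the form \eqref{eq_Commutator}.

This finishes the induction step if $m\nmid N$. From now on let $N=dm$. All
cyclic words of length $N$ have multidegree $(d,\ldots,d)$. Let $r\in I$ have
this multidegree. By \eqref{eq_Commutator} the number
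$$\lambda=\cf{w(a,N)}(r)$$
does not depend on $a$, and we have to show $\lambda=0$.\\

{\bf Step 2:} Let $H$ be the bosonization of $T(V)$ with the free abelian group on
generators $g_a$, $a\in\Z_m$. This is an ordinary Hopf algebra with
$$g_ax_b=q_{ab}\,x_bg_a,\qquad \Delta(g_a)=g_a\otimes g_a,\qquad
\Delta(x_a)=x_a\otimes 1+g_a\otimes x_a.$$
On a vector space $M$ with basis $(v_b)_{b\in\Z_m}$ we define
$$x_a.v_b=\begin{cases}v_a&b=a+1\\ 0&\text{else,}\end{cases}
\qquad\qquad
g_a.v_b=\begin{cases}-v_b&b=a+1\\ v_b&\text{else.}\end{cases}$$
By \eqref{eq_Cycle} this is an $H$-module. An element $h\in V^{\otimes n}$ acts by
$$h.v_{a+n}=\cf{w(a,n)}(h)\,v_a.$$
So $I_n$ annihilates $M$ for $n<N$ by the induction hypothesis, and $r$ acts as
the scalar $\lambda$. The group element $g=\prod_a g_a^{\,d}$ attached to the
multidegree of $r$ acts as the scalar $(-1)^d$.\\

{\bf Step 3:} We compute the action of $r$ on $M^{\otimes m}$. Since $I$ is a
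graded coideal, the iterated coproduct of $r$ in $H^{\otimes m}$ is a sum of pure
tensors, each having a factor which is a homogeneous element of $I$ times a group
element. Unless this factor has the full degree $N$, the term acts as zero by
Step 2. The terms in which one factor has degree $N$ add up to
$$\sum_{j=0}^{m-1}g^{\otimes j}\otimes r\otimes 1^{\otimes(m-1-j)}.$$
Hence $r$ acts on $M^{\otimes m}$ as the scalar
$\lambda\sum_{j=0}^{m-1}(-1)^{jd}$. Because $m$ is odd, this scalar is $\lambda$
for odd $d$ and $m\lambda$ for even $d$.\\

{\bf Step 4:} Consider the nonzero vector
$$\Omega=\sum_{\sigma}{\rm sgn}(\sigma)\;
v_{\sigma(0)}\otimes\cdots\otimes v_{\sigma(m-1)}\in M^{\otimes m},$$
where $\sigma$ runs through all permutations of $\Z_m$. In each summand, $x_a$
acts nontrivially only on the factor $v_{a+1}$, and $g_a$ fixes all other
factors. So $x_a$ replaces $v_{a+1}$ by $v_a$ without any sign. Two summands that
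differ by exchanging $v_a$ and $v_{a+1}$ then cancel, and $x_a.\Omega=0$ for all
$a$. In particular $r.\Omega=0$, and Step 3 gives $\lambda=0$.
\end{proof}

\section{Main Theorems}\label{sec_Main}

\subsection{Point Modules In Terms Of The Graph}

For a nonempty set $S$ of vertices, let $\PP(S)\subset\PP(V^*)$ be the projective
space of forms with support contained in $S$.

\begin{theorem}\label{thm_Main}
Let $V$ be a nonzero braided vector space of sign type with graph $\G$. In
particular, this applies to $\B(V)=\B(X,q)$ and $\G=\G(X,q)$ for any rack $X$
whose inner group is an elementary abelian $2$-group and any sign cocycle $q$.
\begin{enumerate}
\item If $\G$ has a positive vertex or is not bipartite, then $\B(V)$ has a point
module.
\item Otherwise we have for all $n\geq 1$
$$\Gamma_n(\B(V))=\bigcup\;\PP(S_1)\times\cdots\times\PP(S_n).$$
The union runs over all tuples of nonempty sets of vertices such that every word
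in $S_1\times\cdots\times S_n$ is a walk (if $n\leq 3$), respectively an induced
path (if $n\geq 4$).
\end{enumerate}
In case (2) there is no point module. If $\G$ has no edge, then $p(\B(V))=1$.
Otherwise $p(\B(V))=\max(3,\ell)$, where $\ell$ is the largest number of vertices
of an induced path in $\G$.
\end{theorem}
\begin{proof}
(1) If $q_{aa}=1$, then by \eqref{eq_Shuffle} the $n$-th power of $\cf{a}$ is
$n!\,\cf{a\cdots a}$. So all words $a\cdots a$ are admissible. We obtain a point
module by putting $x_a.e_k=e_{k+1}$ and letting all other letters act as zero.

If all vertices are negative and $\G$ is not bipartite, then a shortest odd cycle
is induced. Number it by $\Z_m$. For $k\geq 0$ put $x_a.e_k=e_{k+1}$ if $a$ is
the vertex $-k$ of the cycle, and $x_a.e_k=0$ for all other vertices. An element
$r\in I_n$ then acts by
$$r.e_k=\cf{w(1-k-n,n)}(r)\,e_{k+n},$$
which is zero by Theorem \ref{thm_Odd}. So this is a point module.\\

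(2) {\bf Claim:} The admissible words are the walks with at most three letters
and the induced paths.

As $\G$ has no triangle, a walk with at most three letters is an induced path or
of the form $aba$. So all listed words are admissible by Lemma \ref{lm_Path}.
Conversely, let $u$ be admissible with at least four letters. By Lemmas
\ref{lm_Path} and \ref{lm_Backtrack} it is a walk that does not backtrack.
Suppose that it is not an induced path. Choose $k<l$ with $l-k\geq 2$ minimal
such that $u_k$ and $u_l$ are equal or adjacent. If $u_k=u_l$, then $l-k\geq 3$
and $u_k$ is adjacent to $u_{l-1}$, against minimality. So $u_k,\ldots,u_l$ are
the vertices of an induced cycle in cyclic order. Its length is even, so this
subword is not admissible by Theorem \ref{thm_Even}. This contradiction proves
the claim.

By Lemma \ref{lm_Support} the displayed union is therefore contained in
$\Gamma_n$. Conversely, let $([\xi_k])_k\in\Gamma_n$ have supports $S_k$. Each
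pair $([\xi_k],[\xi_{k+1}])$ lies in $\Gamma_2$. By Lemma \ref{lm_Support}(1) the
sets $S_k$ and $S_{k+1}$ are disjoint, and by Lemma \ref{lm_Support}(2) each
vertex of $S_k$ is adjacent to each vertex of $S_{k+1}$. This settles $n\leq 3$.
For $n\geq 4$ admissible words have distinct letters, so all $S_k$ are pairwise
disjoint by Lemma \ref{lm_Support}(1). By Lemma \ref{lm_Support}(2) every word in
their product is admissible, hence an induced path. The value of $p$ follows.
\end{proof}

\subsection{The Constant Cocycle On Conjugacy Classes}\label{sec_Group}

Let $G$ be a group whose squares are central, so that $G/Z(G)$ is an elementary
abelian $2$-group. Then commutators are central, bimultiplicative and of order at
most $2$. For a union $X$ of conjugacy classes let $\Nc(X)$ be the graph on $X$
which joins $x$ and $y$ iff $[x,y]\neq 1$. We label this edge by $[x,y]=[y,x]$.

\begin{theorem}\label{thm_Group}
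Let $X$ be a union of conjugacy classes in a group with central squares. Then
$\B(X,-1)$ has a point module if and only if some connected component of $\Nc(X)$
is not bipartite and carries at least two different labels. In all other cases
the spaces $\Gamma_n(\B(X,-1))$ are given by Theorem \ref{thm_Main}(2).
\end{theorem}
\begin{proof}
We may assume that $X$ generates $G$. Then $\Inn(X)=G/Z(G)$, and the orbit of $x$
is the coset $xC_x$ of the central subgroup $C_x=[G,x]$. An element $g$ acts on
this orbit by multiplication with $[g,x]$. So a vertex of $\G(X,-1)$ is a pair
$(x,\chi)$, with $x$ taken up to conjugacy and $\chi$ a character of $C_x$. All
vertices are negative, and $(x,\chi)$ and $(y,\psi)$ are adjacent iff
\begin{equation}\label{eq_Edge}
\chi([x,y])\,\psi([x,y])=-1.
\end{equation}

{\bf Claim:} $\G(X,-1)$ has a closed walk of odd length iff $\Nc(X)$ has a closed
walk of odd length whose labels are not all equal.

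A closed walk $(x_k,\chi_k)_k$ in $\G(X,-1)$ gives a closed walk $(x_k)_k$ in
$\Nc(X)$. If all its labels are equal to $z$, then the signs $\chi_k(z)$
alternate, so the length is even.

Conversely, let $x_1,\ldots,x_m,x_{m+1}=x_1$ be a closed walk in $\Nc(X)$ with
labels $z_k=[x_k,x_{k+1}]$, numbered such that $z_m\neq z_1$. Since each $z_k$ has
order $2$, we can successively choose characters $\chi_k$ of $C_{x_k}$ for
$k=2,\ldots,m$ with
$$\chi_2(z_1)=-1,\qquad \chi_{k+1}(z_k)=-\chi_k(z_k)\quad(2\leq k<m).$$
The elements $z_1,z_m\in C_{x_1}$ are linearly independent over $\F_2$. So there
is a character $\chi_1$ with $\chi_1(z_1)=1$ and $\chi_1(z_m)=-\chi_m(z_m)$. By
\eqref{eq_Edge} we have lifted the walk to a closed walk of the same length. This
proves the claim.

A walk in $\Nc(X)$ as in the claim lies in a component that is not bipartite and
has two labels. Conversely, such a component contains an odd cycle. If its labels
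are all equal, we insert a detour that runs across an edge with another label and
returns the same way. The theorem now follows from Theorem \ref{thm_Main}.
\end{proof}

\section{Explicit Examples}\label{sec_Examples}

\subsection{Finite-Dimensional Nichols Algebras}\label{sec_Finite}

Let $\Dg$ be a connected graph with at least two vertices. Its \emph{double} is
the quandle $X_\Dg$ of pairs $(i,s)$, with $i$ a vertex and $s=\pm1$, where
$$(i,s)\tri(j,t)=\begin{cases}(j,-t)&\text{if $i,j$ are adjacent,}\\
(j,t)&\text{otherwise.}\end{cases}$$
It is the set $\{\pm\gamma_i\}$ in the finite group generated by involutions
$\gamma_i$ which anticommute along the edges of $\Dg$ and commute otherwise. Each
orbit carries a trivial and a nontrivial character. By \eqref{eq_Edge}, two
vertices of $\G(X_\Dg,-1)$ are adjacent iff they lie over an edge of $\Dg$ and
exactly one of the two characters is trivial. So $\G(X_\Dg,-1)$ is the bipartite
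double cover of $\Dg$. For bipartite $\Dg$ it consists of two copies of $\Dg$.

For $\Dg$ of type $ADE$ these are the graphs of the finite-dimensional covering
Nichols algebras of simply-laced type constructed in \cite{Len14}. The covering
Nichols algebras of type $C_n$ and $F_4$ constructed there are also of sign type
with negative vertices. Theorem \ref{thm_Main} thus determines the truncated
point modules of all of them. We take graphs and dimensions from \cite{Len14}.

\begin{corollary}
The covering Nichols algebras with connected Dynkin diagram have the following
invariants. The first three rows also hold for $\B(X_\Dg,-1)$.
\begin{center}
\upshape
\begin{tabular}{ll|ll}
Type & Graph & Dimension & $p$\\
\hline
$A_n$, $n\geq 2$ & $A_n\sqcup A_n$ & $2^{n(n+1)}$ & $\max(3,n)$\\
$D_n$, $n\geq 4$ & $D_n\sqcup D_n$ & $2^{2n(n-1)}$ & $n-1$\\
$E_6,E_7,E_8$ & $E_n\sqcup E_n$ & $2^{72},2^{126},2^{240}$ & $5,6,7$\\
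$C_n$, $n\geq 3$ & $A_{2n-1}$ & $2^{n(2n-1)}$ & $2n-1$\\
$F_4$ & $E_6$ & $2^{36}$ & $5$
\end{tabular}
\end{center}
\end{corollary}

\begin{example}[Type $A_n$]
The double of $A_2$ is the rack of the four reflections of a square. Here
$\Gamma_2$ and $\Gamma_3$ have four points each, and $\Gamma_4=\emptyset$. For
the double of $A_n$ and $4\leq k\leq n$, the space $\Gamma_k$ has exactly
$4(n-k+1)$ points.
\end{example}

\subsection{The Rack Of All Group Elements}

\begin{corollary}
Let $G$ be a nonabelian group with central squares. If $|[G,G]|\geq 4$, then
$\B(G,-1)$ has a point module. If $|[G,G]|=2$ and $[G:Z(G)]=4^r$, then
$p(\B(G,-1))=4r+1$.
\end{corollary}
\begin{proof}
A group is not the union of two proper subgroups, so any two noncentral elements
have a common neighbour in $\Nc(G)$. Hence they all lie in one component. It
contains a triangle $x,y,xy$, and its labels generate $[G,G]$. The first claim
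follows from Theorem \ref{thm_Group}.

If $|[G,G]|=2$, the commutator is a nondegenerate symplectic form on
$G/Z(G)\cong\F_2^{2r}$. Along an induced path with vertices
$(x_1,\chi_1),\ldots,(x_n,\chi_n)$ the characters alternate. By \eqref{eq_Edge},
$x_{2k-1}$ and $x_{2l}$ pair nontrivially iff $l\in\{k-1,k\}$. This matrix of
pairings has rank $\lfloor n/2\rfloor$, so $n\leq 4r+1$. Conversely, let
$x_2,x_4,\ldots,x_{4r}$ represent a basis. The prescribed pairings then determine
$x_1,x_3,\ldots,x_{4r+1}$ modulo $Z(G)$ as distinct nonzero vectors. This gives
an induced path with $4r+1$ vertices.
\end{proof}

\subsection{Dependence On The Cocycle}

Let $\Dg$ be a cycle of odd length $m$. For $m=3$ its double is isomorphic to the
rack of the six elements of order $4$ in the quaternion group. The graph
$\G(X_\Dg,-1)$ is a cycle of length $2m$, so
$$p(\B(X_\Dg,-1))=2m-1.$$
Now let $q$ be the sign cocycle with $\epsilon_{ii}=\epsilon_{i,i+1}=-1$ and all
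other $\epsilon_{ij}=1$. Then $\G(X_\Dg,q)$ consists of two cycles of length $m$
with negative vertices, and $\B(X_\Dg,q)$ has point modules.

\begin{corollary}
For odd $m\geq 5$ and this cocycle, $\Gamma_n(\B(X_\Dg,q))$ has exactly $4m$
points for every $n\geq 4$. There are exactly $4m$ point modules.
\end{corollary}
\begin{proof}
Let a point of $\Gamma_n$ have supports $S_k$. As in the proof of Theorem
\ref{thm_Main}, each vertex of $S_k$ is adjacent to each vertex of $S_{k+1}$. By
Lemmas \ref{lm_Support}(1) and \ref{lm_Backtrack}, the sets $S_{k-1}$ and
$S_{k+1}$ are disjoint for $1<k<n$. Every vertex has only two neighbours, so both
sets are singletons. Since $n\geq 4$, all $S_k$ are singletons, and the point is
given by a walk that does not backtrack. Such a walk is determined by one of the
$2m$ vertices and one of two directions. All these walks are admissible by
Theorem \ref{thm_Odd}, and each extends uniquely to any greater length.
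\end{proof}

\subsection{Conjugacy Classes Of Symmetric Groups}\label{sec_Symmetric}

By Lemma \ref{lm_Subrack} the construction extends to racks with arbitrary inner
group.

\begin{corollary}\label{cor_Triple}
Let $X$ be a union of conjugacy classes in any group. Suppose that $x,y,z\in X$
generate a subgroup with central squares, and that $[x,y]$, $[x,z]$, $[y,z]$ are
nontrivial and not all equal. Then $\B(X,-1)$ has a point module.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm_Group} to the union of the classes of $x,y,z$ in
$\langle x,y,z\rangle$, which is a subrack of $X$, and use Lemma
\ref{lm_Subrack}.
\end{proof}

\begin{corollary}
Let $X$ be a conjugacy class of $\mathbb{S}_n$ whose elements have at least eight
$2$-cycles, or at least three $2$-cycles and at least four fixed points. Then
$\B(X,-1)$ has a point module.
\end{corollary}
\begin{proof}
Let $a,b$ be involutions generating the dihedral group $\mathbb{D}_4$ of order
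$8$, and put $s=[a,b]$. In $\mathbb{D}_4\times\mathbb{D}_4$ the elements
$$x=(a,a),\qquad y=(b,a),\qquad z=(a,b)$$
have the commutators $(s,1)$, $(1,s)$, $(s,s)$. Let each factor act regularly on
its own set of eight points. Then $x,y,z$ are products of eight disjoint
transpositions on $16$ points.

Alternatively, let each factor act on the corners of a square, with $a$ a
transposition and $b$ a double transposition, and multiply $x$ by a transposition
on two new points. This gives the three permutations in the introduction, each
with three $2$-cycles and four fixed points.

In both cases we multiply $x,y,z$ by one common permutation of the remaining
points to reach the cycle type of $X$. The commutators do not change and squares
remain central, so Corollary \ref{cor_Triple} applies.
\end{proof}

\begin{remark}
These racks are indecomposable. Infinite-dimensionality of Nichols algebras over
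symmetric groups has been studied by other methods in \cite{AFGV11}, and we claim
nothing new about dimensions. The corollary gives the finer statement that
$\B(X,-1)$ has a graded left ideal of codimension one in every degree.
\end{remark}

\end{document}
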